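# Ising Spin Glass Under Double-Gaussian Random Fields: Tricritical Points Beyond Replica Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ferromagnetic frontier of the infinite-range Ising spin glass is studied for random fields drawn from two Gaussians of width $\sigma$ centered at $\pm H_0$. The replica-symmetric treatment of this model predicts a range of $H_0$ with two tricritical points on the same frontier. Here the order of the transition is derived from the exact Parisi free energy. For $\sigma\le J/5$, the two tricritical points are proved to exist. For large $\sigma$, the exact tricritical line is obtained down to zero temperature, and replica-symmetry breaking is proved to remove the lower point throughout the predicted range. In that regime the exact zero-temperature threshold lies below both replica-symmetric thresholds, and the remaining change of order may occur below the Almeida–Thouless line.

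## I. Introduction

The Sherrington–Kirkpatrick (SK) model [1] is the reference mean-field description of Ising spin glasses. Its replica-symmetric (RS) solution is unstable below the Almeida–Thouless (AT) line [2], where Parisi's replica-symmetry breaking (RSB) is required [3]. Much of this picture is now rigorous. The Parisi formula is a theorem [4], and in a uniform field the RS solution fails below the AT line [5]. Lopatto has recently shown that it is exact above that line [6], and that the Parisi measure is supported on an interval below it [7]. A ferromagnetic bias was incorporated by Chen [8]. In zero field, Pei has located the ferromagnetic boundary and proved that the transition is continuous [9].

Diluted antiferromagnets such as $\mathrm{Fe}_x\mathrm{Mg}_{1-x}\mathrm{Cl}_2$ combine spin-glass and random-field effects, and may show first-order transitions [10]. In a mean-field ferromagnet, a field distribution with a minimum at the origin produces a tricritical point [11]. The SK model has been examined with Gaussian [12], discrete [13] and double-Gaussian [14] fields.

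For the last of these, Crokidakis and Nobre [14] found two RS thresholds, $H_0^{(1)}$ and $H_0^{(2)}=(J^2+\sigma^2)^{1/2}$. Their frontier is continuous for $H_0<H_0^{(1)}$, has two tricritical points between the thresholds, and has one for $H_0>H_0^{(2)}$. For the widths they examined, the upper point always lay in the stable region. They noted that RSB might alter the lower one. To our knowledge, this question has remained open.

In the present work the order of the transition is obtained without assuming replica symmetry. We prove that the Landau criterion is exact in the stable region (Result 1), and that two tricritical points do occur for narrow distributions (Result 2). For wide distributions we find the tricritical line inside the RSB region (Result 3), and prove that the lower point disappears (Result 4).

Wide distributions lead to a Parisi problem with a flat density of fields, a limit familiar from electron glasses [15]. The main step is a lower bound on its entropy, which is a one-sided form of the Parisi–Toulouse hypothesis [16]. The derivations occupy the next section, and Section III contains the conclusions.

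## II. The Spin Glass in a Random Field Beyond Replica Symmetry

The Hamiltonian is

$$\mathcal H=-\sum_{(i,j)}J_{ij}S_iS_j-\sum_iH_iS_i,\qquad S_i=\pm1 .$$

The couplings are independent Gaussians with mean $J_0/N$ and variance $J^2/N$. The fields are independent copies of $\pm H_0+\sigma z$, with equiprobable signs and $H_0>0$. Here $z$ is a standard Gaussian with density $\phi$, and $\phi_s$ is the centered Gaussian density of variance $s$. We set $J=k_B=1$ and write

$$\beta=1/T,\qquad G_0^2=1+\sigma^2,\qquad \psi=\operatorname{sech}^2,\qquad v=\pi^2/12 .$$

**The free energy.** Let $F(h)$ be minus the free energy per spin at $J_0=0$, in the fields $H_i+h$. Then

$$-f=\max_m\left[F(J_0m)-J_0m^2/2\right].$$

This is Theorem 1 of Ref. [8]. It is stated there for Gaussian fields, but its proof uses only convexity and concentration. The case $T=0$ is obtained as a limit.

Put $Q(h)=2[F(h)-F(0)]/h^2$. The magnetization appears at the coupling $J_c=1/\sup_{h>0}Q(h)$. The transition is continuous if $Q(h)<Q(0^+)$ for every $h>0$, and first order if $Q(h)>Q(0^+)$ for some $h$.

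For a probability measure $\nu$ on the overlaps, let $\gamma(r)=\beta\nu([0,1-r])$. The Parisi formula [4] reads

$$F(h)=\min_\gamma\Big\{E\,\Phi(1,H_i+h)+\tfrac12\int r\gamma\,dr\Big\},\tag{1}$$

$$\partial_r\Phi=\tfrac12\left[\Phi''-\gamma(1-\Phi'^2)\right],\qquad \Phi(0,x)=T\ln 2\cosh(x/T).\tag{2}$$

Write $u=\Phi'$ and $c=\Phi''$. Let $X_r$ be the diffusion with drift $\gamma u$ and unit variance that starts from $H_i+h$ at $r=1$ and runs toward $r=0$. Define $w(r)=E[1-u(r,X_r)^2]$, so that $w'=E\,c^2$. We use three known facts.

* **(a)** $\Phi$ is jointly convex in $(\gamma,x)$ [17].
* **(b)** $\gamma$ is the minimizer if and only if $\int(r-w)\,\delta\gamma\,dr\ge0$ for every admissible variation. In that case $w(r)=r$ whenever $1-r$ is in the support of $\nu$ [18].
* **(c)** In a nonzero uniform field, if the AT condition is violated, the support of $\nu$ is an interval of positive length [5,7].

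Let $L$ have density $\psi/2$, so that $\Phi(0,x)=E|x+TL|$, and put $\xi=\sqrt r\,z+TL$. The function $\Phi$ is even and convex. Comparison with the solutions $\pm x$ of Eq. (2), and with the case $\gamma=0$, gives

$$|x|\le\Phi\le E|x+\xi|,\qquad 1-|u|\le \Pr(|\xi|>|x|).\tag{3}$$

Also $c'\le0$ for $x\ge0$. Indeed $c'$ is odd, has this sign initially, and solves a homogeneous linear parabolic equation.

**A criterion valid with RSB.** Suppose that, for all small $h$, the minimizer vanishes for $r>R$, with $R<1$. Let $p=p_R$ be the density of $H_i+\sqrt{1-R}\,z$. Evaluate $\Phi,u,c$ at $r=R$ for the minimizer at $h=0$, and set

$$U(h)=\int c(x)\,p(x-h)\,dx .$$

Using this minimizer as a trial function in Eq. (1), as Pei does in zero field [9], gives for every $h$

$$F(h)-F(0)\le\int_0^h(h-k)\,U(k)\,dk .\tag{4}$$

For a lower bound, let $X$ have density $p$. Let $Y$ be the increasing function of $X$ with density $[p(x-h)+p(x+h)]/2$. By (a), the function

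$$\theta\mapsto\min_\gamma\Big\{E\,\Phi_\gamma\big(R,X+\theta(Y-X)\big)+\tfrac12\int r\gamma\,dr\Big\}$$

is convex, where $\gamma$ is restricted to $[0,R]$. It equals $F(0)$ at $\theta=0$ and $F(h)$ at $\theta=1$. At $\theta=0$ it is touched from above by the smooth function obtained by freezing $\gamma$. Therefore

$$F(h)-F(0)\ge E[u(X)(Y-X)].\tag{5}$$

The right sides of Eqs. (4) and (5) differ by $E[\Phi(Y)-\Phi(X)-u(X)(Y-X)]$. Comparing distribution functions gives $|Y-X|\le Ch^2e^{C|X|}$ and $Y-X=-h^2p'(X)/2p(X)+o(h^2)$. Dominated convergence then yields

$$F(h)-F(0)\ge U(0)\frac{h^2}{2}+\frac{h^4}{24}\int c\,\Big(p''-3\frac{p'^2}{p}\Big)dx+o(h^4).\tag{6}$$

Thus $Q(0^+)=U(0)$. *The transition is continuous if $U(h)<U(0)$ for all $h\ne0$, and first order if the integral in Eq. (6) is positive.*

The criterion also holds at $T=0$. Take $R$ strictly above a bound on the supports, so that $c$ stays smooth, and pass to a subsequential limit of $\Phi(R,\cdot)$ in Eqs. (4) and (5).

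**The stable region.** Let $k_t=\psi*\phi_t$. At $h=0$ the RS equation is $1-q=k_t(\beta H_0)$, with $t=\beta^2(q+\sigma^2)$. It has a unique solution [4]. The AT parameter and the Landau coefficient are

$$\alpha=\beta^2E\,\psi^2(\beta H_0+\sqrt t\,z),\qquad 
\Gamma=E(3\psi^2-2\psi)=-\tfrac12k_t''(\beta H_0).$$

The Gaussian convolution of a function with $j$ sign changes has at most $j$ zeros, counted with multiplicity [19]. So $k_t''$ has one positive zero $a(t)$, which is simple, and $\Gamma<0$ exactly when $\beta H_0>a(t)$.

The variable $L$ is a Gaussian scale mixture [20], as the product formula for its Fourier transform shows. Explicitly,

$$k_t=2E\,\phi_{t+W},\qquad W=\sum_{j\ge1}\frac{e_j}{2j^2},\tag{7}$$

where the $e_j$ are independent unit exponentials. Since $\phi_s''(x)<0$ for $x^2<s$, we have $\zeta(t):=a^2-t>0$.

Assume $\alpha<1$. We first check that the RS solution is exact, by the argument of Ref. [6] with $t$ in place of $\beta^2q$. By (b), it suffices that $w'<1$ on $[0,1]$.

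* For $r\ge1-q$, $c(r,X_r)$ is a martingale, so $w'\le\alpha$.
* Let $r<1-q$ and $\beta H_0\le t$. The density of $\beta X_{1-q}$ divided by $\cosh$ is an even function $\varrho$, decreasing in $|x|$. With $s=\beta^2(1-q-r)$, one has $w'=\beta^2e^{-s/2}\int\varrho\,(\phi_s*\operatorname{sech}^3)\le\beta^2\int\varrho\operatorname{sech}^3=\alpha$.
* Let $r<1-q$ and $\beta H_0>t$. For $Z=t+\sqrt t\,z$ one has $E\,Z\tanh Z=t$, so Cauchy–Schwarz gives $q\ge E\tanh^2Z\ge t/(1+t)$. Hence $w'<\beta^2w\le\beta^2(1-q)\le1$.

Since $\beta^2\Gamma\le\alpha<1$, the RS solution continues smoothly in $h$, and the strict inequality $w'<1$ persists. The RS expansion of Ref. [14] is therefore exact:

$$F(h)-F(0)=\beta(1-q)\frac{h^2}{2}-\frac{\beta^3\Gamma}{12}\,\frac{1+2\beta^2\Gamma}{1-\beta^2\Gamma}\,h^4+O(h^6).\tag{8}$$

Suppose $\Gamma\ge0$, and put $x=\beta H_0$. With $R=1-q$, the function $U$ is a rescaled Gaussian convolution of

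$$\psi(y+x)+\psi(y-x)=\frac{4(1+\cosh2x\cosh2y)}{(\cosh2x+\cosh2y)^2},$$

whose $y$-derivative has at most three sign changes. So the odd function $U'$ has at most three zeros. Since $U''(0)\le0$, $U>0$ and $U(\infty)=0$, none of them is positive. Equation (4) then excludes every competing magnetized state, with or without RSB.

Suppose $\Gamma<0$. Equation (8) gives a first-order transition provided $\beta^2k_t''(x)<1$. As $\beta^2\le t/q$, it is enough that $k_t+tk_t''<1$ at $x$. For $t\le0.9$, the bound $0<k_t''\le4k_t-6k_t^2$ gives $k_t+tk_t''\le4.6k_t-5.4k_t^2<1$. For $t>0.9$ we have $x>\sqrt t>0.94$, and Eq. (7) gives

$$k_t+tk_t''\le2\sup_s\phi_s(x)\max(1,x^2/s)<0.93/x<1 .$$

**Result 1.** *Whenever $\alpha<1$, the exact transition is first order if $\Gamma<0$. If $\Gamma\ge0$, it is continuous, with $J_c=T/(1-q)$.*

**Narrow distributions.** Put $A=k_t(a)$. The curve $\Gamma=0$ and the AT parameter along it are

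$$\hat H(t)^2=\frac{a^2}{t}(G_0^2-A),\qquad \hat\alpha(t)=\frac{2At}{3(G_0^2-A)} .$$

At fixed $H_0$, the value $x=\beta H_0$ is the unique root of $tH_0^2/x^2=G_0^2-k_t(x)$, and $t$ is a decreasing function of $T$. It follows that $\Gamma<0$ exactly when $H_0>\hat H(t)$, and that $\alpha\le\hat\alpha(t)$ in this case. We need the slope of $\hat H$ where $\hat\alpha=1$.

Introduce

$$n=a^2,\quad \mu=v-\zeta,\quad y=\frac{W-\zeta}{n},\quad \theta=\frac1{1+y},\quad \omega(y)=\theta^{5/2}e^{(1-\theta)/2}\le\theta^2 .$$

Let $\langle\cdot\rangle$ be the average over $W$ weighted by $\omega$. By Eq. (7), the condition $k_t''(a)=0$ becomes $\langle y\rangle=0$, and

$$E\omega\le\frac{aA}{2\phi(1)}=E\omega\,\big(1+\langle y^2\rangle\big)\le1 .\tag{9}$$

Differentiate $\zeta=\langle W\rangle$, whose weight is proportional to $s^{-5/2}e^{-n/2s}$ with $s=t+W$. Using also $A'=k_t'(a)a'$, one finds

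$$\zeta'=\tfrac12\langle y^2\theta\,(5+\zeta'-\theta)\rangle,\qquad
\Delta:=tn\frac{d\ln\hat H^2}{dt}=t\zeta'-\zeta+\frac{3\hat\alpha}{4}\,\frac{1+\zeta'}{1+\langle y^2\rangle}.\tag{10}$$

For $y\ge-1/8$, direct differentiation gives $\omega'<0<\omega''$ and $\omega'''<0$. On that range, therefore,

$$\omega\ge1-2y,\quad \theta\omega\ge1-3y,\quad |1-\omega|\le\tfrac52|y|,\quad y\omega\le y-2y^2+\tfrac{11}4y^3 .\tag{11}$$

The mean of $W$ is $v$. Its next two cumulants are $\kappa_2=\pi^4/360$ and $\kappa_3=\pi^6/3780$.

Take $t\ge6$. At the trial value $\zeta=v$ one has $y\ge-1/8$ and $E\,y\omega<Ey=0$. The true value thus satisfies $0<\zeta<v$, and Eq. (11) applies. From $Ey=E\,y(1-\omega)$ we get $\mu\le5(\kappa_2+\mu^2)/2n$. This gives first $\mu<0.12$, and then $n>6.7$ and $\mu\le0.72/n$.

Consequently $Ey^2\ge0.27/n^2$ and $Ey^3\le0.345/n^3$. Also $\langle W^2\rangle\le EW^2$, because $\omega$ decreases, and $\langle y^2\theta\rangle=\langle\theta\rangle-1\le1/7$. Equations (9)–(11) now give

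$$\mu\ge\frac{0.54}{n}-\frac{0.95}{n^2},\qquad
\langle y^2\rangle\le\frac{\kappa_2+2v\mu}{n^2}\le\frac{0.45}{n^2},$$

$$\zeta'\ge\tfrac{27}{14}\,(Ey^2-3Ey^3)\ge\frac{0.52}{n^2}-\frac{2}{n^3}.$$

At a point with $\hat\alpha=1$ and $6.7\le n\le9.5$, these bounds imply

$$\Delta\ge(n-0.1)\zeta'+\mu-\frac{0.34}{n^2}-\Big(v-\frac34\Big)\ge\frac{1.06}{n}-\frac{3.35}{n^2}-0.0725>0 .\tag{12}$$

The last expression is concave in $1/n$ and positive at both ends of the range. For later use, the same estimates give $\zeta\to v$ and $\Delta=3\hat\alpha/4-v+O(1/t)$ as $t\to\infty$ with $\hat\alpha$ bounded.

The condition $\hat\alpha<1$ means $B:=A(1+2t/3)<G_0^2$. On the curve, $A^2\le E\psi^2=2A/3$, so $B<1$ for $t<3/4$. The bound $A\le2\phi(1)/\sqrt t$ gives $B<1$ for $3/4\le t\le6$. When $n$ first reaches $9.5$, we have $t>8.67$ and $A\ge2\phi(1)(1-2\mu/n)/a$, so $B>1.04$.

Hence, for $\sigma\le1/5$, the first point $t_A$ with $\hat\alpha=1$ lies in the range of Eq. (12), and $\hat H'(t_A)>0$. The function $\hat H$ is analytic and diverges as $t\to0$. Every $H_0$ slightly below $\hat H(t_A)$ therefore crosses it transversally at two points $t_1<t_2<t_A$, with $H_0>\hat H$ between them. One has $\alpha<1$ on a neighborhood of $[t_1,t_2]$, so Result 1 applies.

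**Result 2.** *For each $0\le\sigma\le1/5$ there is an open interval of $H_0$ in which the exact frontier has two tricritical points. The transition is first order between them and continuous immediately beyond each.*

**Wide distributions.** We now let $\sigma\to\infty$ and write

$$\chi=\frac{2\phi(1)}{G_0},\qquad H_0^2=G_0^2+d\chi^2,\qquad T=\tau\chi,\tag{13}$$

with $|d|\le d_0$ and $\tau\le\tau_0$. In order to use (c), we also consider an auxiliary limit: $\sigma=0$, $H_0\to\infty$, $\chi=2\phi(H_0)$, $T=\tau\chi$ and $h=0$. Flipping spins turns this into a uniform field.

In both limits the right end $r_0$ of the support of the minimizer $\gamma$ is at most $K\chi^2$, with $K=K(\tau_0)$. To see this, note that (b) and Eq. (3) give

$$r_0\le2\int \Pr(|\xi|>|x|)\,p_{r_0}(x-h)\,dx .$$

In the limit (13), $p_{r_0}\le\chi$, so $r_0\le4\chi(\sqrt{r_0}+T)$. In the auxiliary limit, the inequality first gives $r_0\le4\Pr(H_0+z+TL<0)=O(\chi)$. Then $p_{r_0}(x)\le\chi\cosh2H_0x$, and again $r_0\le C\chi(\sqrt{r_0}+T)$. The same bounds hold for the RS value $1-q$, so $\alpha\to2/(3\tau)$.

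Let $\gamma$ be any nonincreasing function on $(0,\infty)$ with compact support and values in $[0,1/T]$. Define

$$V(\gamma)=\int[\Phi(R,x)-|x|]\,dx-R ,$$

which does not depend on $R$ beyond the support. The flat-field problem is

$$g(\lambda,T)=\inf_\gamma\frac12\Big[\lambda V(\gamma)+\int r\gamma\,dr\Big]=\lambda^3\mathcal G(T/\lambda),\tag{14}$$

where the last form follows by rescaling $x$ and $r$.

Take $R=\bar K\chi^2$, with a fixed $\bar K\ge2K$. Equation (1) becomes

$$F(0)-E|H_i+z|=\min_\gamma\Big\{\int\big[\Phi(R,x)-E|x+\sqrt R\,z|\big]\,p_R(x)\,dx+\tfrac12\int r\gamma\,dr\Big\}.\tag{15}$$

The square bracket integrates to $V$. By Eq. (3), it is bounded by $C\chi e^{-|x|/C\chi}$, uniformly in $\gamma$. In both limits $2p_R(\chi y)/\chi\to1$, with a bound $2e^{o(1)|y|}$.

Thus Eq. (15), divided by $\chi^3$, converges to the infimum (14) at $\lambda=1$, restricted to supports in $[0,\bar K]$. The left side does not depend on $\bar K$, so this restriction has no effect and the limit is $\mathcal G(\tau)$.

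The function $\mathcal G$ is bounded below. It inherits from $F$ the property of being convex and nondecreasing in temperature. On the other hand, $g$ is concave in $\lambda$, as an infimum of affine functions. In the sense of distributions,

$$0\ge\partial_\lambda^2g=\lambda(6\mathcal G-4\tau\mathcal G'+\tau^2\mathcal G'')\ge\lambda(6\mathcal G-4\tau\mathcal G').$$

So $\partial_\lambda g$ is Lipschitz near $\lambda=1$, uniformly for $0<\tau\le\tau_0$. The function

$$D(\tau)=2\,\partial_\lambda g(1,\tau)=6\mathcal G(\tau)-2\tau\mathcal G'(\tau)\tag{16}$$

is therefore continuous, and extends continuously to $\tau=0$.

The RS trial functions, $\gamma=1/T$ on $(0,r_1)$, have $V=vT^2-r_1$. They give

$$\mathcal G(\tau)\le v\tau^2/2-\tau/4 .\tag{17}$$

Equality holds for $\tau\ge2/3$, since the RS solution is exact when $\alpha<1$. On that range $D=v\tau^2-\tau$.

We now apply the criterion in the limit (13). Put $\epsilon=\chi/G_0\asymp\sigma^{-2}$, $\ell^2=G_0^2-R$ and $b=H_0/\ell$. Then

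$$p_R(x)=\frac{\varphi_b(x/\ell)}{\ell},\qquad \varphi_b(y)=\phi(b)e^{-y^2/2}\cosh by,\qquad b^2-1=\frac{d\chi^2+R}{\ell^2}=O(\epsilon^2).$$

It follows that $\lambda_1:=2p_R(0)/\chi=1+O(\epsilon^2)$, and that $p_R(\chi y)/p_R(0)=1+O(\epsilon^4(y^2+y^4))$. For $\bar K$ large enough, the rescaled true minimizer thus attains $g(\lambda_1,\tau)$ up to $O(\epsilon^4)$. Use it as a trial function at $\lambda_1\pm\epsilon^2$. The Lipschitz bound on $\partial_\lambda g$ then gives

$$V/\chi^2=D(\tau)+O(\epsilon^2).$$

The function $c/2$ is an even probability density. Its variance is $\int(\Phi-|x|)\,dx=R+V$, and its tails are bounded by Eq. (3). Moreover,

$$\varphi_b''(y)=\phi(b)(b^2-1-y^2)+O(\epsilon^2y^2+y^4),\qquad |\varphi_b'/\varphi_b|\le C(\epsilon^2|y|+|y|^3).$$

Therefore

$$U''(0)=\int c\,p''=\frac{2\phi(b)\chi^2}{\ell^5}\left[d-D(\tau)+O(\epsilon^2)\right],\qquad \int c\,\frac{p'^2}{p}=O\Big(\frac{\chi^2\epsilon^4}{\ell^5}\Big).$$

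If $d-D(\tau)>C\epsilon^2$, Eq. (6) gives a first-order transition.

If $d-D(\tau)<-C\epsilon^2$, then $U''(0)<0$. Now $\ell U(\ell y)/2$ converges uniformly, with four derivatives, to $\varphi_1(y)$. This limit decreases strictly in $|y|$, and $\varphi_1''''(0)<0$. The fourth derivative gives $U(h)<U(0)$ for small nonzero $h/\ell$, and uniform convergence gives it for all other $h\ne0$.

**Result 3.** *Fix $d_0$ and $\tau_0$. There is a constant $C$ such that, for all large $\sigma$, $|d|\le d_0$ and $0\le\tau\le\tau_0$, the transition is first order if $d>D(\tau)+C\sigma^{-4}$ and continuous if $d<D(\tau)-C\sigma^{-4}$. In this sense the exact tricritical line is*

$$H_0^2=1+\sigma^2+\chi^2D(T/\chi)+O(\sigma^{-6}).\tag{18}$$

For comparison, the RS curve is $\hat H^2=G_0^2-A+\zeta T^2$. In this limit it becomes $d=v\tau^2-\tau$ for all $\tau$. Its value $d=0$ at $\tau=0$ is the threshold $H_0^{(2)}$. Its minimum, $d=-3/\pi^2$ at $\tau_*=6/\pi^2$, is the threshold $H_0^{(1)}$. The two RS tricritical points are the two roots for $-3/\pi^2<d<0$.

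**The tricritical line below the AT line.** We shall prove that

$$D(\tau)<-3/\pi^2\qquad\text{for }0\le\tau\le\tau_* .\tag{19}$$

Work with Eq. (14) at $T=1$ and $\lambda=1/\tau>3/2$. In the auxiliary limit $\alpha>1$, so (b) and (c) give $w=r$ and $w'=1$ at the largest overlap $q_+$.

Rescale lengths by $T$. Choose a subsequence along which $\gamma$ converges in $L^1$ and $(1-q_+)/T^2$ converges to some $\rho$. The rescaled drifts and times are bounded, so dominated convergence applies to both identities. We obtain a minimizer of Eq. (14) with $\gamma=1$ on $(0,\rho)$ and

$$\int P\psi\,dx=\rho,\qquad\int P\psi^2dx=1 .\tag{20}$$

Here $P$ is the density at $r=\rho$ of the diffusion started, beyond the support of $\gamma$, from the constant density $\lambda/2$. In particular, $\rho\ge1$.

We use two variations of this minimizer.

First, lengthen the plateau $\gamma=1$ by a small $\delta$ of either sign, and translate the rest of $\gamma$. The initial condition in Eq. (2) is stationary on the plateau. So $V$ changes by $-\delta$, while $\int r\gamma$ changes by $\delta\int\gamma+\delta^2/2$. Minimality requires $\int\gamma=\lambda$. The same trial function then gives $g(\lambda+\delta,1)\le g(\lambda,1)+\delta V/2-\delta^2/4$.

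Hence $g(\lambda,1)+\lambda^2/4$ is concave for $\lambda>3/2$. It is also $C^1$, and linear for $\lambda\le3/2$. Taking its derivative,

$$[D(\tau)+\tau]/\tau^2\ \text{ is nondecreasing in }\tau>0 .\tag{21}$$

Second, lower $T$, with $\gamma=1/T$ on $(0,\rho)$ and the rest of $\gamma$ unchanged. This gives an upper bound on $g$ for $T<1$, which is exact at $T=1$. Comparing left derivatives gives the entropy bound

$$\Sigma(\tau):=\frac{\mathcal G'(\tau)}{\tau^2}\ge\int P\mathcal S\,dx-\frac{\rho^2}4,\qquad \mathcal S(x)=\ln2\cosh x-x\tanh x ,\tag{22}$$

where $\int\mathcal S\,dx=2v$.

The density evolves by $-\partial_rP=P''/2-\gamma(uP)'$. It has three properties that we need.

1. $P$ is even and nondecreasing in $|x|$. The equation for $P'$ has the source $-\gamma c'P$, which is nonnegative for $x>0$.
2. $\mathcal N=\lambda/2-P$ is nonnegative, with total mass $\lambda(\lambda-\rho)$. It obeys the same equation as $P$ with the source $\lambda\gamma c/2$, and $\int c\,dx=2$.
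3. $P/\cosh x$ is nonincreasing in $|x|$. For a step function $\gamma$, the product $Pe^{-\gamma\Phi}$ follows the heat flow between jumps, up to a constant factor. At each jump it is multiplied by an even decreasing function. Both operations preserve the property, and general $\gamma$ follows by approximation.

Properties 1 and 3, with Eq. (20), give

$$\frac32=\frac{\int\psi}{\int\psi^2}\le\rho\le\frac{\int\operatorname{sech}}{\int\operatorname{sech}^3}=2 .$$

Set $\kappa=3/2-\pi^2/8$. The function $\mathcal S-\psi+\kappa\psi^2$ has zero integral. It is negative at the origin and positive for large $|x|$. In the variable $y=\tanh^2x$,

$$\mathcal S=\ln2-\sum_{j\ge1}\frac{y^j}{2j(2j-1)},\qquad \psi=1-y ,$$

so the function has a negative third derivative and vanishes at $y=1$. By Rolle's theorem it changes sign exactly once on $(0,1)$. Its integral against $P$ is then nonnegative, by property 1. Thus

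$$\Sigma\ge\rho-\rho^2/4-\kappa\ge\pi^2/8-9/16 .\tag{23}$$

The last constant is the value of $\Sigma$ on the AT line. It falls just short of the value $v^2$ needed for Eq. (19). To close this gap we use

$$\int_0^x\mathcal S\le0.715\tanh x+0.04\,x\qquad(x\ge0).\tag{24}$$

To prove Eq. (24), choose $b_1,b_2$ so that $b_1\tanh x+b_2x-\int_0^x\mathcal S$ has a double zero at $x=2$. The series $\int_x^\infty\mathcal S=\sum_{j\ge1}(-1)^{j-1}e^{-2jx}(j^{-2}+x/j)$ gives $\int_0^2\mathcal S=0.76793\ldots$, and $\mathcal S(2)=0.09009\ldots$. Hence $b_1=0.714\ldots$ and $b_2=0.039\ldots$. The second derivative, $\psi(x)(x-2b_1\tanh x)$, changes sign once, from negative to positive, before $x=2$. Since the function also vanishes at $0$, it is nonnegative, and Eq. (24) follows.

By properties 1 and 2, $\mathcal N$ is a positive mixture of indicator functions of symmetric intervals. Also $\int\mathcal N\psi=\lambda-\rho$. Equation (24) gives $\int\mathcal N\mathcal S\le(\lambda-\rho)(0.715+0.04\lambda)$, and Eq. (22) becomes

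$$\Sigma-v^2\ge(\lambda-\rho)(0.1074-0.04\lambda)-(2v-\rho)^2/4 .\tag{25}$$

The right side is concave in each of $\lambda$ and $\rho$. It exceeds the following values.

| | $\lambda=2v=1/\tau_*$ | $\lambda=1.8$ | $\lambda=2.4$ |
|---|---|---|---|
| $\rho=1.5$ | 0.0007 | 0.0053 | 0.0050 |
| $\rho=1.55$ | 0.0016 | 0.0065 | 0.0074 |

For $1.55\le\rho\le2$, Eq. (23) gives $\Sigma-v^2>0.006$. For every $\rho$, it gives $\Sigma-v^2>-0.0053$. Altogether, $\Sigma-v^2$ is positive for $2v\le\lambda\le2.4$, exceeds $0.005$ for $1.8\le\lambda\le2.4$, and always exceeds $-0.0053$.

By Eq. (17), $\mathcal G(\tau_*)\le0$. Since $v^2\tau_*^3=3/(2\pi^2)$, Eq. (16) yields

$$-\frac{D(\tau)}2-\frac3{2\pi^2}\ge\int_\tau^{\tau_*}3s^2[\Sigma(s)-v^2]\,ds+\tau^3[\Sigma(\tau)-v^2].$$

For $1/2.4\le\tau\le\tau_*$ the right side is positive. For smaller $\tau$ it is at least

$$0.005\,(1.8^{-3}-2.4^{-3})-0.0053\times2.4^{-3}>10^{-4}.$$

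This proves Eq. (19), including $\tau=0$ by continuity.

**The phase diagram for wide distributions.** By Eq. (19) and continuity, there are $\tau_1\in(\tau_*,2/3)$ and $d_*\in(-\tau_1/2,-3/\pi^2)$ such that $D<d_*$ on $[0,\tau_1]$. For $d\ge d_*$, write

$$\frac{D(\tau)-d}{\tau^2}=\frac{D(\tau)+\tau}{\tau^2}-\frac{d+\tau}{\tau^2}.$$

By Eq. (21), this increases on $\tau\ge\tau_1$, with slope at least $(2d_*+\tau_1)/\tau^3>0$. So $D(\tau)=d$ has exactly one root $\tau_d$, and Result 3 fixes the order of the transition for $\tau\le\tau_0$.

It remains to treat $\tau\ge\tau_0$. There $p\le\chi$ gives $\alpha\le4/(3\tau)$ and $1-q\le2\chi T$. The constant $\zeta_0=\inf\zeta$ is positive, because $\zeta$ is continuous and positive on $[0,\infty)$ and tends to $v$. Hence $\Gamma>0$ whenever $d<\zeta_0\tau^2-2\tau$. For $\tau_0$ large, Result 1 shows that the transition is continuous at all these temperatures.

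Finally, let $d_A=D(2/3)=\pi^2/27-2/3$, which exceeds $-3/\pi^2$. If $d>d_A$, then $\tau_d>2/3$ and Result 1 applies near $\tau_d$. There $\Delta\to3\hat\alpha/4-v<0$, so $\Gamma$ changes sign only once. If $d<d_A$, then $\tau_d<2/3$.

**Result 4.** *There is a constant $d_*<-3/\pi^2$ with the following property. For every $d_0$, all large $\sigma$ and $d_*\le d\le d_0$, the transition is*

* *first order for $0\le T<\chi\tau_d-C\sigma^{-5}$;*
* *continuous for $T>\chi\tau_d+C\sigma^{-5}$.*

*For fixed $d>d_A$, the frontier has exactly one tricritical point, and it lies in the stable region. For fixed $d\in[d_*,d_A)$, the change of order takes place below the AT line.*

This range contains the whole interval $H_0^{(1)}\le H_0\le H_0^{(2)}$, in which the RS solution predicts a second tricritical point. At zero temperature, Eqs. (18) and (19) give the exact threshold

$$H_0^2=1+\sigma^2+\frac{2D(0)}{\pi e\,(1+\sigma^2)}+O(\sigma^{-6}),\qquad D(0)<-\frac{3}{\pi^2}.$$

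It lies below $H_0^{(1)}$ as well as $H_0^{(2)}$.

## III. Conclusions

The order of the ferromagnetic transition of the SK model in a double-Gaussian field has been analyzed through the exact free energy. The pair of tricritical points reported in Ref. [14] is a true property of the model for $\sigma\le J/5$. For large $\sigma$, the RS phase diagram changes in three ways.

(i) The lower tricritical point disappears throughout the predicted range, and the first-order line reaches zero temperature.

(ii) The condition $H_0>(J^2+\sigma^2)^{1/2}$ for a single tricritical point is not sharp. A single point in the stable region already occurs, to leading order, for

$$H_0^2>J^2+\sigma^2-\Big(\frac23-\frac{\pi^2}{27}\Big)\frac{2J^4}{\pi e\,(J^2+\sigma^2)} .$$

First-order transitions persist even below $H_0^{(1)}$, where the RS frontier is entirely continuous.

(iii) The remaining change of order is not always in the stable region.

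The analysis has some limits. We have not estimated how large $\sigma$ must be, and the unstable region is not treated for small or intermediate widths. For $d\le d_A$, the change of order is located only within a temperature window of width $O(\sigma^{-5})$. For $d<d_*$, Eq. (18) still holds, but we have not proved that $D$ crosses each level at most once. The interval-support theorem of Ref. [7] enters only through Eq. (20), so Results 1–3 do not depend on it.
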